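\documentclass[reqno]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem*{mthm*}{Main Theorem}

\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{para}[lem]{}
\newtheorem*{quest*}{Question}

\newcommand{\HH}{\operatorname{H}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\at}{\operatorname{at}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\lotimes}{\otimes^{\mathbf{L}}}
\newcommand{\shift}{\mathsf{\Sigma}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\bbq}{\mathbb{Q}}
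\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\numberwithin{equation}{lem}

\begin{document}

\title[Connections and na\"{\i}ve liftability]{Connections do not detect na\"{\i}ve liftability of DG modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $B$ be obtained from a differential graded (DG) algebra $A$ by adjoining finitely many variables of positive degrees, and let $N$ be a semifree DG $B$-module. Nasseh, Ono, and Yoshino asked whether $N$ must be na\"{\i}vely liftable to $A$ when it carries a connection that commutes with the differentials, that is, when its classical Atiyah class is zero. We show that the answer is negative: every $A$ with nonzero homology has a polynomial extension with a counterexample of rank two. Moreover, no condition of fixed finite order along the diagonal detects na\"{\i}ve liftability. If $2$ is invertible, then the order to which $N$ lifts is even or infinite, and every even number occurs. In characteristic zero, we prove that the answer is positive for bounded below modules over two classes of extensions, one of which contains the Tate resolutions of quasi-complete intersections.
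\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

All rings in this paper are commutative, and $R$ denotes one of them.\vspace{5pt}

Suppose for the moment that $R$ is noetherian and local and that $x$ is a regular element of its maximal ideal. Auslander, Ding, and Solberg~\cite{ADS} proved that a finitely generated $R/(x)$-module is a direct summand of a module that lifts to $R$ if and only if it lifts to $R/(x^2)$. Thus, in this situation, weak liftability is decided at the first infinitesimal step. Their theory was carried over to complexes by Yoshino~\cite{Y} and to DG modules over Koszul complexes by Nasseh and Sather-Wagstaff~\cite{NS}.

Now let $B$ be a free or polynomial extension of a DG $R$-algebra $A$, and let $N$ be a semifree DG $B$-module. Following Nasseh, Ono, and Yoshino~\cite{NOY1,NOY2}, one calls $N$ \emph{na\"{\i}vely liftable} to $A$ when the multiplication map $\pi_N\colon N\otimes_AB\to N$ has a right inverse that is a homomorphism of DG $B$-modules. They established the following criteria; the notation is explained in~\ref{para:dg} and~\ref{para:ext}.

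\begin{thm}[\cite{NOY1,NOY2}]\label{thm:known}
Let $N$ be a bounded below semifree DG $B$-module.
\begin{enumerate}[\rm(a)]
\item
If $B=A\langle X\rangle$, then na\"{\i}ve liftability of $N$ is equivalent to the vanishing of a single class in $\Ext_B^{|X|+1}(N,N)$.
\item
If $B=A[X_1,\ldots,X_n]$ and $\Ext^i_B(N,N)=0$ for every $i\geq 1$, then $N$ is na\"{\i}vely liftable to $A$.
\end{enumerate}
\end{thm}

In general, the obstruction to na\"{\i}ve liftability lies in $\Ext^1_B(N,N\otimes_BJ)$, where $J$ is the kernel of the multiplication $B\otimes_AB\to B$; see~\cite{NOY3}, and see~\cite{NOY4} for further criteria under Ext-vanishing hypotheses. Replacing $J$ by $\Omega=J/J^2$ turns this obstruction into the classical Atiyah class, which is the class in Theorem~\ref{thm:known}(a). The classical Atiyah class is zero precisely when $N$ has a \emph{DG connection}, by which we mean a connection $N\to N\otimes_B\Omega$ that is a chain map. In a setting that includes finite free extensions, \cite[Theorem 6.5]{NOY5} lists nine equivalent first order conditions of this kind, one of them being that the Kodaira-Spencer homomorphism of $N$ is null homotopic; see~\ref{para:KS}. That paper ends by asking whether these conditions characterize na\"{\i}ve liftability.

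\begin{quest*}[{\cite[Question 6.8]{NOY5}}]
If $N$ has a DG connection, must $N$ be na\"{\i}vely liftable to $A$?
\end{quest*}

Our main result answers this question in the negative. Part (a) applies, for instance, when $A$ is a field or a regular local ring, and its extension is a free extension if $\bbq\subseteq R$. Part (b) supplies free extensions in all characteristics; one may take $R=k[a_1,a_2,a_3,s]/(a_1,a_2,a_3,s)^2$ for any field $k$.

\begin{mthm*}
Assume one of the following:
\begin{enumerate}[\rm(a)]
\item
$A$ is any DG $R$-algebra with $\HH(A)\neq 0$; or
\item
$A=R$ is a local ring that has an ideal $\fa$ minimally generated by three elements and a socle element $s\notin\fa$.
\end{enumerate}
Then there are an extension $B$ of $A$ and a semifree DG $B$-module $N$ of rank two such that $N$ has a DG connection and is not na\"{\i}vely liftable to $A$. In case {\rm(a)}, $B$ is a polynomial extension in twelve variables. In case {\rm(b)}, $B$ is a free extension in six variables of odd degrees.
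\end{mthm*}

One could try to repair the criterion by using $J/J^{r+1}$ in place of $J/J^2$. In Section~\ref{sec:order} we introduce the \emph{lifting order} $\ord(N)$, which records how far one can go in this direction. It is at least $1$ exactly when $N$ has a DG connection, and it is infinite when $N$ is na\"{\i}vely liftable. The next theorem, proved in Section~\ref{sec:cones}, determines its possible values when $2$ is invertible. It shows that no fixed $r$ suffices, even over one extension in two variables.

\begin{thm}\label{thm:order}
Assume that $2$ is invertible in $R$.
\begin{enumerate}[\rm(a)]
\item
The lifting order of a semifree DG module over a finite polynomial extension of $A$ is even or infinite.
\item
If $R$ is a field, then there is an extension $B=A[X,U]$ of $A=R[t]$ over which every even integer $2m\geq 0$ is the lifting order of a semifree DG module of rank two.
\end{enumerate}
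\end{thm}

Main Theorem is proved in Section~\ref{sec:main}. In Section~\ref{sec:exp} we turn to extensions for which the Question has a positive answer.

\begin{thm}\label{thm:positive}
Assume that $\bbq\subseteq R$ and that $B=A[X_1,\ldots,X_n]$ satisfies one of the following conditions:
\begin{enumerate}[\rm(a)]
\item
$\Omega$ has a DG connection, which is the case if $dX_i\in A+\sum_jX_jA$ for all $i$; or
\item
the variables can be assigned positive integer weights that are preserved by the differential, the elements of $A$ having weight zero.
\end{enumerate}
Then a bounded below semifree DG $B$-module is na\"{\i}vely liftable to $A$ if and only if it has a DG connection.
\end{thm}

As an application, Section~\ref{sec:qci} extends the first order criterion for weak liftability from regular elements to quasi-complete intersection ideals in characteristic zero.

\section{Terminology and preliminaries}\label{sec:prelim}

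Here we fix notation and recall the facts about diagonal ideals that we need. Background on DG algebras and semifree modules can be found in~\cite{Av}.

\begin{para}\label{para:dg}
DG $R$-algebras are non-negatively graded and strongly commutative: they are graded commutative, and elements of odd degree have square zero. Their differentials have degree $-1$ and are denoted by $d$. DG modules are right modules, and their differentials are denoted by $\partial$. A \emph{morphism} of DG modules is a linear chain map of degree zero.

A DG $B$-module $N$ is \emph{semifree} if it has a well-ordered homogeneous basis such that the differential of each basis element lies in the span of the earlier ones. The number of elements in this basis is the \emph{rank} of $N$. For such $N$ we set $\Ext^i_B(N,L)=\HH_{-i}(\Hom_B(N,L))$. We call $N$ \emph{bounded below} if $N_i=0$ for $i\ll0$.
\end{para}

\begin{para}\label{para:ext}
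A finite \emph{polynomial extension} $A[X_1,\ldots,X_n]$ is the free strongly commutative $A$-algebra on variables of positive degrees, with a differential that extends that of $A$ and sends each $X_i$ into $A[X_1,\ldots,X_{i-1}]$. The last requirement holds automatically when the variables are listed in order of degree. A \emph{free extension} $A\langle X_1,\ldots,X_n\rangle$ is defined in the same way, but with divided powers on the variables of even degree. The two notions agree if $\bbq\subseteq R$, and also if all the variables have odd degree. From now on, $B$ is a finite polynomial extension of $A$.
\end{para}

\begin{para}\label{para:diag}
Set $B^e=B\otimes_AB$. For $b\in B$, we write $b$ for $b\otimes1$ and $b'$ for $1\otimes b$. The \emph{diagonal ideal} $J$ is the kernel of the multiplication $B^e\to B$. Put $\xi_i=X_i'-X_i$. By~\cite[Section 6]{NOY2}, we have
$$
B^e=B[\xi_1,\ldots,\xi_n]\qquad\text{and}\qquad J=(\xi_1,\ldots,\xi_n),
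$$
and the monomials of length $r$ in the $\xi_i$ form a basis of $J^r/J^{r+1}$ over $B$. In particular, $J^r$ is zero in degrees less than $r$.

Let $\Omega=J/J^2$, and let $\delta\colon B\to\Omega$ send $b$ to the class of $b'-b$. This map is an $A$-linear derivation and a chain map. The DG $B$-module $\Omega$ is semifree on $\delta X_1,\ldots,\delta X_n$, and composition with $\delta$ identifies $\Hom_B(\Omega,B)$ with the DG $B$-module $\Der_A(B)$ of $A$-linear derivations.
\end{para}

\begin{para}\label{para:split}
Let $0\to K\to L\xrightarrow{p}N\to0$ be an exact sequence of DG $B$-modules with $N$ semifree. It stays exact after applying $\Hom_B(N,-)$, and the connecting map sends $[\id_N]$ to a class in $\Ext^1_B(N,K)$. The following are equivalent: this class is zero; $p$ has a right inverse in the derived category; and $p$ has a right inverse that is a morphism of DG $B$-modules. Indeed, the first two statements both say that $[\id_N]$ lifts to $\HH_0(\Hom_B(N,L))$. Since boundaries in $\Hom_B(N,N)$ lift to boundaries, this happens exactly when $\id_N$ lifts to a cycle.
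\end{para}

\section{The lifting order}\label{sec:order}

In this section, $N$ is a semifree DG $B$-module. We define its lifting order and prove that, when $2$ is invertible, a lifting of odd order can always be improved.

\begin{para}\label{para:jets}
For an integer $r\geq0$ let $P^r=B^e/J^{r+1}$, and let $P^\infty=B^e$ and $J^{\infty}=0$. We form $N\otimes_BP^r$ using the map $b\mapsto b$ from $B$ to $P^r$, and we let $B$ act on the result through $b\mapsto b'$. The surjection $P^r\to B$ induces a surjective morphism of DG $B$-modules
$$
\pi^r_N\colon N\otimes_BP^r\to N.
$$
Under the identification $N\otimes_BB^e=N\otimes_AB$, the map $\pi_N^\infty$ is $\pi_N$.
\end{para}

\begin{defn}
We say that $N$ \emph{lifts to order $r$} if some morphism of DG $B$-modules is a right inverse of $\pi^r_N$. The \emph{lifting order} $\ord(N)$ is the supremum of the integers $r$ for which this holds.
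\end{defn}

A module that lifts to order $r$ lifts to every smaller order. Lifting to order $\infty$ is na\"{\i}ve liftability, so a module of finite lifting order is not na\"{\i}vely liftable.

\begin{defn}
A \emph{DG connection} on $N$ is an $A$-linear chain map $\nabla\colon N\to N\otimes_B\Omega$ of degree zero such that
$$
\nabla(nb)=\nabla(n)b+n\otimes\delta b\qquad\text{for all }n\in N\text{ and }b\in B.
$$
The \emph{classical Atiyah class} $\at(N)\in\Ext^1_B(N,N\otimes_B\Omega)$ is the class that~\ref{para:split} attaches to the sequence $0\to N\otimes_B\Omega\to N\otimes_BP^1\to N\to0$.
\end{defn}

The next statement is the DG version of Atiyah's criterion~\cite{At}.

\begin{lem}\label{lem:first}
The following conditions are equivalent: {\rm(i)} $\ord(N)\geq1$; {\rm(ii)} $N$ has a DG connection; {\rm(iii)} $\at(N)=0$.
\end{lem}

\begin{proof}
Conditions (i) and (iii) are equivalent by~\ref{para:split}. The $A$-linear chain maps that are right inverse to $\pi^1_N$ are the maps $\rho(n)=n\otimes1+\nabla(n)$, where $\nabla\colon N\to N\otimes_B\Omega$ is an $A$-linear chain map. We have
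$$
\rho(nb)=n\otimes b+\nabla(nb)\qquad\text{and}\qquad\rho(n)b=n\otimes b'+\nabla(n)b.
$$
Hence $\rho$ is $B$-linear if and only if $\nabla$ is a DG connection.
\end{proof}

\begin{para}\label{para:KS}
Let us compare this with the formulation in~\cite{NOY5}. A DG connection $\nabla$ assigns to each $\theta\in\Der_A(B)=\Hom_B(\Omega,B)$ the operator $\nabla_\theta=(\id_N\otimes\theta)\nabla$ on $N$, which satisfies the Leibniz rule along $\theta$. The assignment $\theta\mapsto\nabla_\theta$ is $B$-linear and commutes with the differentials. Since $\Omega$ has a finite basis, every assignment with these properties comes from a DG connection. The existence of such an assignment is condition (vii) of~\cite[Theorem 6.5]{NOY5}, and by that theorem it is equivalent to the Kodaira-Spencer homomorphism being null homotopic.
\end{para}

For an individual module with a finite basis, some finite order is always enough.

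\begin{prop}\label{prop:bound}
Assume that the degrees of the elements of a basis of $N$ lie in an interval $[p,p+\ell]$ with $\ell\geq1$. If $\ord(N)\geq\ell-1$, then $N$ is na\"{\i}vely liftable to $A$.
\end{prop}

\begin{proof}
Lift a right inverse of $\pi_N^{\ell-1}$ to a graded $B$-linear map $\rho\colon N\to N\otimes_BB^e$. The $B$-linear map $\partial\rho-\rho\partial$ takes values in $N\otimes_BJ^{\ell}$, which is zero in degrees less than $p+\ell$. As it has degree $-1$, it kills every basis element. So $\rho$ is a chain map, and $\pi_N\rho=\id_N$.
\end{proof}

The following result comes from the symmetry that interchanges the two factors of $B^e$.

\begin{thm}\label{thm:parity}
Assume that $2$ is invertible in $R$, and let $m\geq2$ be even. If $N$ lifts to order $m-1$, then it lifts to order $m$.
\end{thm}

\begin{proof}
Write $P=P^m$. Let $N_1$ and $N_2$ be the DG $P$-modules obtained from $N$ by extension of scalars along $b\mapsto b$ and $b\mapsto b'$, respectively. Both are free as graded $P$-modules. For $i=1,2$ there are canonical identifications
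$$
N_i/N_iJ=N\qquad\text{and}\qquad N_iJ^m=N\otimes_B(J^m/J^{m+1}).
$$
Call a $P$-linear map $N_i\to N_j$ of degree zero \emph{unipotent} if it induces $\id_N$ modulo $J$. Such a map induces the identity on each $N\otimes_B(J^r/J^{r+1})$ with $r\leq m$. Hence it is bijective, and its inverse is unipotent. By adjunction and the freeness of $N_2$, the module $N$ lifts to order $r\leq m$ if and only if there is a unipotent map $g\colon N_2\to N_1$ for which $[\partial,g]=\partial g-g\partial$ has image in $N_1J^{r+1}$.

Choose such a $g$ for $r=m-1$. The $P$-linear map $[\partial,g]$ has image in $N_1J^m$, so it factors through $N_2/N_2J$. It therefore defines a map
$$
o(g)\colon N\to N\otimes_B(J^m/J^{m+1}),
$$
and $g$ is a chain map exactly when $o(g)=0$. We use the same notation for other unipotent maps that commute with $\partial$ modulo $J^m$.

Let $\sigma$ be the DG algebra automorphism of $P$ that interchanges $b$ and $b'$ for all $b\in B$. It is the identity modulo $J$ and sends $\xi_i$ to $-\xi_i$, so it acts on $J^m/J^{m+1}$ as $(-1)^m=1$. The maps $\id_N\otimes\sigma$ are mutually inverse, $\sigma$-semilinear chain maps between $N_1$ and $N_2$; denote both by $\tau$. Then $\tau g\tau\colon N_1\to N_2$ is unipotent and $[\partial,\tau g\tau]=\tau[\partial,g]\tau$. This gives $o(\tau g\tau)=o(g)$.

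Now let $h=(\tau g\tau)^{-1}\colon N_2\to N_1$. From $[\partial,h]=-h[\partial,\tau g\tau]h$ and the unipotence of $h$ we get $o(h)=-o(g)$. Hence $\frac12(g+h)$ is a unipotent chain map, and $N$ lifts to order $m$.
\end{proof}

\begin{cor}\label{cor:short}
Assume that $2$ is invertible in $R$ and that $N$ has a basis whose degrees differ by at most $3$. If $N$ has a DG connection, then it is na\"{\i}vely liftable to $A$.
\end{cor}

\begin{proof}
Lemma~\ref{lem:first} and Theorem~\ref{thm:parity} give $\ord(N)\geq2$. Apply Proposition~\ref{prop:bound} with $\ell=3$.
\end{proof}

\section{Mapping cones and proof of Theorem~\ref{thm:order}}\label{sec:cones}

All of our examples are mapping cones of multiplication by a cycle. For these modules, the lifting order can be read off from the cycle. The proof of Theorem~\ref{thm:order} is completed in~\ref{para:pforder}.

\begin{para}\label{para:cone}
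For a homogeneous cycle $f\in B$, let $N_f=e_0B\oplus e_1B$ be the semifree DG $B$-module with
$$
|e_0|=0,\qquad|e_1|=|f|+1,\qquad\partial e_0=0,\qquad\partial e_1=e_0f.
$$
\end{para}

\begin{lem}\label{lem:cone}
Let $0\leq r\leq\infty$. Then $N_f$ lifts to order $r$ if and only if
$$
f'-f\in d(J)+J^{r+1}.
$$
In particular, $N_f$ has a DG connection if and only if $\delta f$ is a boundary in $\Omega$, and $N_f$ is na\"{\i}vely liftable only if $f'-f$ is a boundary in $B^e$.
\end{lem}

\begin{proof}
The algebra $P^r$ is zero in negative degrees, and $J$ is zero in degree $0$. Therefore, the graded $B$-linear right inverses $\rho$ of $\pi^r_{N_f}$ are given by
$$
\rho(e_0)=e_0\otimes1\qquad\text{and}\qquad\rho(e_1)=e_1\otimes1+e_0\otimes h,
$$
where $h\in J/J^{r+1}$ has degree $|f|+1$. We have $\partial\rho(e_0)=0$, while
$$
\partial\rho(e_1)=e_0\otimes(f+dh)\qquad\text{and}\qquad\rho(\partial e_1)=e_0\otimes f'.
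$$
So $\rho$ is a chain map if and only if $dh=f'-f$ in $P^r$. The last sentence of the lemma follows by taking $r=1$ and $r=\infty$, and using Lemma~\ref{lem:first}.
\end{proof}

\begin{prop}\label{prop:even}
Let $k$ be a field of characteristic other than $2$. Let $A=k[t]$ with $|t|=4$ and $dt=0$, and let $B=A[X,U]$ with
$$
|X|=2,\qquad|U|=5,\qquad dX=0,\qquad dU=X^2-t.
$$
If $f=X^{2m+1}$ with $m\geq0$, then $\ord(N_f)=2m$.
\end{prop}

\begin{proof}
The ideal $J$ is generated by $\xi=X'-X$ and $\eta=U'-U$, and $d\eta=X'^2-X^2$. The polynomial
$$
X'^{\,2m+1}-X^{2m+1}-2^{-2m}(X'-X)^{2m+1}\in k[X,X']
$$
vanishes for $X'=X$ and for $X'=-X$. Hence it equals $(X'^2-X^2)q$ for some $q\in k[X,X']$. In other words,
$$
f'-f=d(\eta q)+2^{-2m}\xi^{2m+1}\in d(J)+J^{2m+1}.
$$
By Lemma~\ref{lem:cone}, we have $\ord(N_f)\geq2m$.

For the reverse inequality, give $k[z]$ the zero differential, where $|z|=2$. There is a homomorphism of DG algebras $B^e\to k[z]$ with
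$$
t\mapsto z^2,\qquad X\mapsto z,\qquad X'\mapsto-z,\qquad U\mapsto0,\qquad U'\mapsto0.
$$
It sends $d(J)+J^{2m+2}$ into the ideal $(z^{2m+2})$, and it sends $f'-f$ to $-2z^{2m+1}$. Thus $N_f$ does not lift to order $2m+1$.
\end{proof}

\begin{para}{\emph{Proof of Theorem~\ref{thm:order}.}}\label{para:pforder}
A finite odd lifting order is excluded by Theorem~\ref{thm:parity}, which proves (a). Part (b) is Proposition~\ref{prop:even}.\qed
\end{para}

\section{Critical loci, exterior extensions, and proof of Main Theorem}\label{sec:main}

Proposition~\ref{prop:even} with $m=1$ already answers the Question, but it uses the cycle $t\in A$ of positive degree. The two constructions in this section need no such cycle. They are combined in~\ref{para:pfmain} to prove Main Theorem.

For the first construction, we look for a nonzero homology class that is killed by $\delta$. We obtain it by passing to the derived critical locus of a cycle that is not weighted homogeneous. For ordinary rings, this way of producing nonconstant functions with zero differential goes back to Reiffen~\cite{Re}. For Sullivan algebras, the influence of weights on the kernel of such a de Rham operator is studied in~\cite{KNWY}.

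\begin{para}\label{para:C}
Let $C=\bbz[x,y,u,v,z_1,z_2]$ be the polynomial extension of $\bbz$ with
\begin{gather*}
|x|=|y|=2,\qquad|u|=|v|=3,\qquad|z_1|=|z_2|=6,\\
dx=dy=du=dv=0,\qquad dz_1=ux,\qquad dz_2=vx.
\end{gather*}
Since $u^2=v^2=0$, the element
$$
f=x^9+y^9+uv\,(y^6+z_1z_2)
$$
is a cycle of degree $18$. For a field $k$, write $C_k=k\otimes_\bbz C$.
\end{para}

\begin{lem}\label{lem:noEuler}
Let $k$ be a field. There is no $k$-linear derivation $\theta$ of $C_k$ of degree zero such that $\theta d=d\theta$ and $\theta(f)-f$ is a boundary.
\end{lem}

\begin{proof}
Suppose that $\theta$ is such a derivation. For degree reasons, $\theta$ preserves the $k$-span of $x,y$ and the $k$-span of $u,v$. Hence $\theta(uv)=\lambda uv$, where $\lambda$ is the trace of $\theta$ on the second span. Also, $\theta(z_i)$ is a linear combination of $z_1$, $z_2$, $uv$, and cubic monomials in $x,y$. Let $p_i$ be the coefficient of $z_i$ in $\theta(z_i)$. Note that all boundaries of $C_k$ lie in the ideal $(ux,vx)$.

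Reducing $\theta(f)-f$ modulo $(u,v)$ gives
$$
9x^8\theta(x)+9y^8\theta(y)=x^9+y^9.
$$
Therefore, $9\neq0$ in $k$, and we have $\theta(x)=x/9$ and $\theta(y)=y/9$. Next, reduce $\theta(f)-f$ modulo $(x)$ and take the coefficients of $uvy^6$ and of $uvz_1z_2$. We obtain
$$
\lambda+\tfrac69=1\qquad\text{and}\qquad\lambda+p_1+p_2=1.
$$
So $\lambda=3/9$ and $p_1+p_2=6/9$.

On the other hand, comparing the coefficients of $ux$ in $d\theta(z_1)=\theta(ux)$ shows that the coefficient of $u$ in $\theta(u)$ is $p_1-1/9$. Likewise, the coefficient of $v$ in $\theta(v)$ is $p_2-1/9$. Thus $\lambda=p_1+p_2-2/9=4/9$. This forces $1/9=0$, a contradiction.
\end{proof}

\begin{para}\label{para:crit}
Let $\Omega_C$ be the module $\Omega$ of the extension $\bbz\to C$, and set
$$
T=\Der_\bbz(C)=\Hom_C(\Omega_C,C).
$$
As a graded $C$-module, $T$ is free on the six partial derivatives, whose degrees are $-2,-2,-3,-3,-6,-6$. For every DG $C$-module $L$ there is a natural isomorphism of complexes
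\begin{equation}\label{eq:dual}
\Omega_C\otimes_CL\cong\Hom_C(T,L).
\end{equation}
For $L=C$, the cycle $\delta f$ corresponds to a morphism of DG $C$-modules $\varphi\colon\shift^{18}T\to C$, which sends a derivation $\theta$ of degree zero to $\theta(f)$. Here $\shift$ denotes the shift functor.

The mapping cone $\Cone(\varphi)=C\oplus\shift^{19}T$ has a basis $1,w_1,\ldots,w_6$ over $C$, where the $w_j$ have degrees $17,17,16,16,13,13$. Let
$$
G=C[w_1,\ldots,w_6],
$$
and view $\Cone(\varphi)$ as the part of $G$ of length at most one in the $w_j$. The differential of $\Cone(\varphi)$ extends uniquely to a derivation $d$ of $G$. The derivation $d^2$ vanishes on $C$ and on each $w_j$, so it is zero. Thus $G$ is a polynomial extension of $\bbz$ in twelve variables of positive degrees, and it contains $\Cone(\varphi)$ as a subcomplex.
\end{para}

\begin{prop}\label{prop:crit}
The cycle $f\in G$ has the following properties.
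\begin{enumerate}[\rm(a)]
\item
The element $\delta f$ is a boundary in the module $\Omega_G$ of the extension $\bbz\to G$.
\item
For every field $k$, the class of $f$ in $\HH_{18}(k\otimes_\bbz G)$ is nonzero.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Under~\eqref{eq:dual} with $L=G$, the cycle $\delta f\otimes1$ corresponds to the composition
$$
\shift^{18}T\xrightarrow{\varphi}C\to\Cone(\varphi)\to G.
$$
The composition of the first two maps is null homotopic. Hence $\delta f\otimes1$ is a boundary in $\Omega_C\otimes_CG$. The natural chain map $\Omega_C\otimes_CG\to\Omega_G$ sends it to $\delta f$.

(b) Put $G_k=k\otimes_\bbz G$ and $\varphi_k=k\otimes_\bbz\varphi$, and note that $k\otimes_\bbz T=\Der_k(C_k)$. A product of two of the $w_j$ has degree at least $26$, so $\HH_{18}(G_k)=\HH_{18}(\Cone(\varphi_k))$. We get an exact sequence
$$
\HH_0(\Der_k(C_k))\to\HH_{18}(C_k)\to\HH_{18}(G_k)
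$$
whose first map is $[\theta]\mapsto[\theta(f)]$. By Lemma~\ref{lem:noEuler}, the class $[f]$ is not in the image of that map.
\end{proof}

Our second construction uses only exterior variables.

\begin{para}\label{para:odd}
Let $(R,\fm,k)$ be a local ring. Let $\fa$ be an ideal minimally generated by $a_1,a_2,a_3$, and let $s\in R\setminus\fa$ satisfy $\fm s=0$. Reading indices modulo $3$, put $q_i=X_{i+1}X_{i+2}$ and let
$$
B=R[X_1,X_2,X_3,W_1,W_2,W_3]
$$
with $|X_i|=1$, $|W_i|=3$, $dX_i=a_i$, and $dW_i=sq_i$. This is a DG algebra because $sa_i=0$ for all $i$. For the same reason, $f=sX_1X_2X_3$ is a cycle.
\end{para}

\begin{prop}\label{prop:odd}
In the setting of~\ref{para:odd}, the lifting order of $N_f$ is $1$ if $k$ has characteristic $2$, and it is $2$ otherwise.
\end{prop}

\begin{proof}
Set $\xi_i=X_i'-X_i$ and $\eta_i=W_i'-W_i$. Then $d\xi_i=0$ and $d\eta_i=s(q_i'-q_i)$, where
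$$
q_i'-q_i=\xi_{i+1}X_{i+2}+X_{i+1}\xi_{i+2}+\xi_{i+1}\xi_{i+2}.
$$
A product of three odd elements is unchanged by cyclic permutation of its factors, so
\begin{equation}\label{eq:Df}
f'-f=s\Big(\sum_i\xi_iq_i+\sum_iX_i\xi_{i+1}\xi_{i+2}+\xi_1\xi_2\xi_3\Big).
\end{equation}
Since $d(\xi_iW_i)=-s\xi_iq_i$, we have $f'-f\in d(J)+J^2$. Hence $\ord(N_f)\geq1$ by Lemma~\ref{lem:cone}.

Suppose now that $f'-f-dh\in J^{r+1}$ for some $r\geq2$ and some $h\in J$ of degree $4$. We compare coefficients in the $R$-basis of $B^e$ consisting of the monomials in $X_i,W_i,\xi_i,\eta_i$. Write
$$
h=h_0+\sum_{i,j}\big(b_{ij}\xi_iW_j+c_{ij}X_i\eta_j+e_{ij}\xi_i\eta_j\big),
$$
where $b_{ij},c_{ij},e_{ij}\in R$ and $h_0$ involves only the $X_i$ and $\xi_i$. Then
$$
dh=dh_0+\sum_{i,j}c_{ij}a_i\eta_j-s\sum_{i,j}b_{ij}\xi_iq_j-s\sum_{i,j}(c_{ij}X_i+e_{ij}\xi_i)(q_j'-q_j).
$$
The coefficient of $\eta_j$ gives $\sum_ic_{ij}a_i=0$. As the $a_i$ generate $\fa$ minimally, every $c_{ij}$ lies in $\fm$, and so $sc_{ij}=0$.

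Now work modulo $\fa$. This kills $dh_0$, while the image of $s$ is a nonzero element with annihilator $\fm$. Comparing the coefficients of $X_i\xi_{i+1}\xi_{i+2}$ in $dh$ and in~\eqref{eq:Df}, we find
$$
1=-(e_{i+1,i+1}+e_{i+2,i+2})\quad\text{in }k.
$$
Summing over $i$ yields $3=-2e$ in $k$, where $e=e_{11}+e_{22}+e_{33}$. This is impossible in characteristic $2$, so in that case $\ord(N_f)=1$. If $r\geq3$, then the coefficient of $\xi_1\xi_2\xi_3$ also gives $1=-e$ in $k$, and we arrive at $3=2$. Hence $\ord(N_f)\leq2$ in all cases. When the characteristic of $k$ is not $2$, equality holds by Theorem~\ref{thm:parity}.
\end{proof}

\begin{para}{\emph{Proof of Main Theorem.}}\label{para:pfmain}
(a) Let $G$ and $f$ be as in~\ref{para:C} and~\ref{para:crit}. Set $B=A\otimes_\bbz G$ and $N=N_f$. By Proposition~\ref{prop:crit}(a), the element $\delta f$ is a boundary in $\Omega=A\otimes_\bbz\Omega_G$. So $N$ has a DG connection by Lemma~\ref{lem:cone}.

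Since $\HH(A)\neq0$, the ring $\HH_0(A)$ is nonzero. Hence there is a homomorphism of DG $\bbz$-algebras from $A$ to a field $k$. It induces a homomorphism $B^e\to G_k\otimes_kG_k$, where $G_k=k\otimes_\bbz G$. The image of $f'-f$ has homology class
$$
1\otimes[f]-[f]\otimes1\in\HH(G_k)\otimes_k\HH(G_k).
$$
The two terms have different bidegrees, and they are nonzero by Proposition~\ref{prop:crit}(b). Therefore, $f'-f$ is not a boundary in $B^e$, and Lemma~\ref{lem:cone} shows that $N$ is not na\"{\i}vely liftable.

(b) Take $B$ and $N=N_f$ as in~\ref{para:odd}. By Proposition~\ref{prop:odd}, the lifting order of $N$ is positive and finite. The claim follows from Lemma~\ref{lem:first}.\qed
\end{para}

\begin{para}
Proposition~\ref{prop:odd} shows that Theorem~\ref{thm:parity} fails in characteristic $2$. The basis of its module sits in degrees $0$ and $4$, so the bound $3$ in Corollary~\ref{cor:short} is sharp. Rank two is the least possible for a counterexample, because a semifree module of rank one is a shift of $B$. Finally, in characteristic zero, the two variables of Proposition~\ref{prop:even} cannot be reduced to one, by Theorem~\ref{thm:positive}(a).
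\end{para}

\section{Exponential maps and proof of Theorem~\ref{thm:positive}}\label{sec:exp}

In this section, $\bbq\subseteq R$ and $N$ is a bounded below semifree DG $B$-module with a DG connection $\nabla$. The first result adapts the construction of a formal exponential map from a connection, as in~\cite{Ka,LSX}. Related first order criteria for closed embeddings and for inclusions of Lie algebras appear in~\cite{AC,CCT}.

\begin{prop}\label{prop:exp}
If $\Omega$ has a DG connection, then $N$ is na\"{\i}vely liftable to $A$.
\end{prop}

\begin{proof}
Consider the DG algebra
$$
E=\Sym_B(\Omega)=B[\delta X_1,\ldots,\delta X_n],
$$
and let $E^j$ be its part of length $j$ in the $\delta X_i$. Then $E^j$ is zero in degrees less than $j$. Let $\nabla'\colon\Omega\to E^2$ be a DG connection on $\Omega$ followed by the multiplication $\Omega\otimes_B\Omega\to E^2$.

Let $D$ be the $A$-linear derivation of $E$ of degree zero with $D(X_i)=\delta X_i$ and $D(\delta X_i)=\nabla'(\delta X_i)$. By the Leibniz rules, $D$ agrees with $\delta$ on $B$ and with $\nabla'$ on $\Omega$. Both of these are chain maps, so the derivation $dD-Dd$ is zero. The formula
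$$
D_N(n\otimes e)=\nabla(n)e+n\otimes D(e)
$$
is compatible with the relation $nb\otimes e=n\otimes be$, and it defines a chain map $D_N$ on $N\otimes_BE$. It satisfies $D_N(ye)=D_N(y)e+yD(e)$ for $y\in N\otimes_BE$ and $e\in E$.

The maps $D$ and $D_N$ preserve degrees and raise length by one. As $N$ is bounded below, they are locally nilpotent. Hence $\exp(D)$ is an automorphism of the DG $A$-algebra $E$, and $\exp(D_N)$ is a chain map with
\begin{equation}\label{eq:exp}
\exp(D_N)(ye)=\exp(D_N)(y)\cdot\exp(D)(e).
\end{equation}

Define a homomorphism of DG algebras $\Phi\colon B^e\to E$ by $\Phi(b\otimes c)=b\cdot\exp(D)(c)$. It is the identity on the first factor $B$, and $\Phi(\xi_i)$ is $\delta X_i$ plus terms of length at least two. By~\ref{para:diag}, the map $\Phi$ induces isomorphisms $J^j/J^{j+1}\to E^j$ for all $j\geq0$. Both filtrations are finite in each degree, so $\Phi$ is bijective. Now set
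$$
\rho(n)=(\id_N\otimes\Phi^{-1})\big(\exp(D_N)(n\otimes1)\big)\in N\otimes_BB^e.
$$
This is a chain map with $\pi_N\rho=\id_N$. Since $\exp(D)(b)=\Phi(b')$, equation~\eqref{eq:exp} gives $\rho(nb)=\rho(n)b'$. So $\rho$ is a morphism of DG $B$-modules.
\end{proof}

In the presence of weights, one obtains an actual lifting.

\begin{prop}\label{prop:weights}
If $B$ satisfies condition {\rm(b)} of Theorem~\ref{thm:positive}, then $N\cong M\otimes_AB$ for some DG $A$-module $M$.
\end{prop}

\begin{proof}
Let $B^{(w)}$ be the part of $B$ of weight $w$, so that $B^{(0)}=A$. Put $F^w=\sum_{j\geq w}NB^{(j)}$. This filtration of $N$ is finite in each degree, because $N$ is bounded below and the variables have positive degrees.

Let $\theta$ be the derivation of $B$ that is multiplication by $w$ on $B^{(w)}$. It is $A$-linear and commutes with $d$. Hence the operator $\varepsilon=\nabla_\theta$ of~\ref{para:KS} is an $A$-linear chain map. It satisfies
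$$
\varepsilon(nb)=\varepsilon(n)b+n\theta(b)\qquad\text{and}\qquad\varepsilon(N)\subseteq F^1,
$$
the inclusion because each $\theta(X_i)$ has positive weight. It follows that $\varepsilon$ acts on $F^w/F^{w+1}$ as multiplication by $w$. Since $\bbq\subseteq R$, the map $\varepsilon$ is bijective on $F^1$. Therefore, $N=M\oplus F^1$, where $M=\ker\varepsilon$ is a DG $A$-submodule of $N$.

As $N$ is free over $B$, multiplication gives isomorphisms
$$
M\otimes_AB^{(w)}\cong(N/F^1)\otimes_AB^{(w)}\cong F^w/F^{w+1}
$$
for all $w\geq0$. Consequently, the multiplication map $M\otimes_AB\to N$ is bijective.
\end{proof}

\begin{para}{\emph{Proof of Theorem~\ref{thm:positive}.}}\label{para:pfpositive}
A na\"{\i}vely liftable module has a DG connection by Lemma~\ref{lem:first}. Under condition (a), the converse is Proposition~\ref{prop:exp}. Under condition (b), it follows from Proposition~\ref{prop:weights}, since for $N=M\otimes_AB$ the map $m\otimes b\mapsto(m\otimes1)\otimes b$ is a right inverse of $\pi_N$.

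It remains to check the last clause of (a). If $dX_i\in A+\sum_jX_jA$ for all $i$, then the $A$-span $V$ of the $\delta X_i$ is a DG $A$-submodule of $\Omega$, and $\Omega=V\otimes_AB$. In this case, $v\otimes b\mapsto(v\otimes1)\otimes\delta b$ is a DG connection on $\Omega$.\qed
\end{para}

\section{Weak liftings along quasi-complete intersections}\label{sec:qci}

We end with a consequence of Theorem~\ref{thm:positive} for ordinary modules.

\begin{para}\label{para:qci}
Let $R$ be a noetherian local ring containing $\bbq$, let $I$ be a proper ideal, and set $S=R/I$. Let $K=R\langle X_1,\ldots,X_c\rangle$ be the Koszul complex on a minimal generating set of $I$. Form the Tate complex $B=K\langle Y_1,\ldots,Y_h\rangle$ by adjoining variables of degree $2$ to kill a minimal generating set of $\HH_1(K)$. The ideal $I$ is a \emph{quasi-complete intersection} if and only if the augmentation $B\to S$ is a quasi-isomorphism; see~\cite{AHS,BMR}. Ideals generated by regular sequences or by exact zero divisors have this property.

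For such an ideal, restriction of scalars is an equivalence of derived categories $\D(S)\to\D(B)$, and $\Omega\otimes_BS$ represents the cotangent complex $L_{S/R}$. The Atiyah class of an $S$-module $M$ is the element of $\Ext^1_S(M,M\lotimes_SL_{S/R})$ that corresponds to $\at(N)$, where $N$ is a semifree resolution of $M$ over $B$.
\end{para}

\begin{thm}\label{thm:qci}
In the setting of~\ref{para:qci}, let $I$ be a quasi-complete intersection ideal and let $M$ be an $S$-module. The natural morphism $M\lotimes_RS\to M$ has a right inverse in $\D(S)$ if and only if the Atiyah class of $M$ is zero.
\end{thm}

\begin{proof}
Choose a bounded below semifree resolution $N\to M$ over $B$. Since $B$ is a free resolution of $S$ over $R$, the morphism in the statement corresponds to $\pi_N\colon N\otimes_RB\to N$ under the equivalence $\D(S)\simeq\D(B)$. By~\ref{para:split}, it has a right inverse if and only if $N$ is na\"{\i}vely liftable to $R$. We have $dX_i\in R$ and $dY_j\in\sum_iX_iR$, so condition (a) of Theorem~\ref{thm:positive} holds. That theorem and Lemma~\ref{lem:first} complete the proof.
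\end{proof}

\begin{para}
The extensions in Main Theorem are not resolutions of rings. We do not know whether the conclusion of Theorem~\ref{thm:qci} holds for finitely generated modules when $I$ is an arbitrary ideal.
\end{para}

\end{document}
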